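\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Trace}{Trace}
\DeclareMathOperator{\codim}{codim}
\newcommand{\bB}{{\mathbf B}}
\newcommand{\bC}{{\mathbf C}}
\newcommand{\bG}{{\mathbf G}}
\newcommand{\bL}{{\mathbf L}}
\newcommand{\bM}{{\mathbf M}}
\newcommand{\bP}{{\mathbf P}}
\newcommand{\bS}{{\mathbf S}}
\newcommand{\bT}{{\mathbf T}}
\newcommand{\bU}{{\mathbf U}}
\newcommand{\bV}{{\mathbf V}}
\newcommand{\CE}{{\mathcal E}}
\newcommand{\CI}{{\mathcal I}}
\newcommand{\CL}{{\mathcal L}}
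\newcommand{\CM}{{\mathcal M}}
\newcommand{\fc}{{\mathfrak c}}
\newcommand{\GF}{{\bG^F}}
\newcommand{\MF}{{\bM^F}}
\newcommand{\Qlbar}{{\overline{\mathbb Q}_\ell}}
\newcommand{\sR}{{{}^*\!R}}
\newcommand{\WGL}{{W_\bG(\bL)}}
\newcommand{\WML}{{W_{\bM_0}(\bL)}}
\newcommand{\tX}{{\tilde{\mathcal X}}}
\newcommand{\tphi}{{\tilde\varphi}}
\newcommand{\inv}{^{-1}}

\begin{document}
\title[Lusztig restriction of generalized Green functions]
{A direct proof of the induction and restriction formulae
for generalized Green functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}
We consider a connected reductive group $\bG$ over $\overline{\mathbb F}_q$
which is defined over $\mathbb F_q$, and write $F$ for its Frobenius map and
$W$ for its Weyl group. The generalized Springer correspondence divides the
unipotently supported class functions on $\GF$ into blocks. The block with
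cuspidal datum $(\bL,\iota_0)$ is the image, under a linear map $Q^\bG$, of
the space of class functions on the coset $\WGL.F$, where
$\WGL=N_\bG(\bL)/\bL$. The main theorem of Digne, Lehrer and Michel
\cite[3.14]{DLM} says that these maps turn induction and restriction between
cosets into Lusztig induction and restriction. It assumes that the
characteristic is good and that $q$ exceeds a bound depending only on the
Dynkin diagram. We give a direct proof of this theorem (\ref{main} below),
valid in every characteristic and with the explicit bound $|W|^2+1$.

The proof in \cite{DLM} is a brief formal deduction from two theorems of
Lusztig, which carry all of its weight. The first \cite[1.14]{GF} says that
generalized Green functions are obtained from cuspidal functions by Lusztig
induction. It is itself a special case of the theorem to be proved. It is the
main result of a long paper, and depends on the cleanness of cuspidal
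character sheaves, which is checked case by case \cite[23.1]{CS}. The second
is the orthogonality of the generalized Green functions
\cite[9.11, 24.3]{CS}. Later work on the first theorem has aimed at small $q$
and uses more machinery: almost characters in \cite{Sh}, higher categorical
traces in \cite{GRV}; see also \cite{Ge}. The second can be traded for the
Mackey formula \cite{B1,BM,Co}, once it is known that proper Lusztig
restrictions kill cuspidal functions.

We use none of these results. Our tools are basic Deligne--Lusztig theory,
the construction of the complex induced from a cuspidal pair, and the
character formula for that complex. The idea is to keep track of one integer,
the order of the semisimple label of an irreducible character. We show in
\ref{order} that a generalized Green function is the unipotent part of a class
function in which only orders dividing $|W|$ appear. The Lusztig restriction
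of this class function to a Levi subgroup $\bM$ is then invariant under
translation by an element which is central in $\bM$ but not in $\bG$. This
moves the computation into a smaller group and gives the restriction formula.
The same Green function is also the unipotent part of a class function in which
no order dividing $|W|$ appears, and comparing the two gives the induction
formula. In particular Lusztig's first theorem is reproved on the way.

Several of the ideas are borrowed. To combine induction on centralizers with
the disjointness of series is the method of Deligne and Lusztig
\cite[6.8, 6.9]{DL}. Bonnaf\'e's use of it for the Mackey formula \cite{B1} is
the closest precedent for \S4, and twisting by a generic local system is also
part of the strategy of \cite{GF}. The cohomology groups of \S3 are Mellin
coefficients of the horocycle transform of \cite{CS,MV}, whose interaction with
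the Lang map is studied categorically in \cite{Et,GRV}. The proof of
\ref{lang} imitates that of \cite[6.2]{DL}, and treats the twisting operator
in the manner of \cite[\S3]{Sh}. What we add is the elementary proof of
\ref{order}, and the observation that it suffices.

Section 2 states the results we quote. Section 3 contains the geometry, and
section 4 the two formulae. In section 5 we recall the definition of $Q^\bG$
and rewrite the formulae in terms of it. Sheaves and functions have
coefficients in $\Qlbar$ with $\ell\nmid q$, and $F$-stable objects are called
rational. A Levi subgroup is a Levi complement of a parabolic subgroup which
need not be rational. Our statements about $R_\bM^\bG$ and $\sR_\bM^\bG$ hold
for every choice of that parabolic subgroup; in subgroups of $\bG$ we use the
parabolic subgroups obtained from it by conjugation and intersection.

\section{Preliminaries}
Fix a positive multiple $N$ of $|W|$. The same $N$ will serve for all connected
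reductive subgroups of $\bG$ of maximal rank.

Every $\rho\in\Irr(\GF)$ occurs in some $R_\bT^\bG(\theta)$. This virtual
character does not depend on the Borel subgroup containing $\bT$, and $\rho$
determines $(\bT,\theta)$ up to geometric conjugacy
\cite[7.7, 4.3, 6.3]{DL}. Hence the order of $\theta$ depends only on $\rho$;
we denote it by $o(\rho)$. The dual character $\bar\rho$ has
$o(\bar\rho)=o(\rho)$, and $Z_\bG^F$ acts on $\rho$ through $\theta$. Lusztig
induction respects geometric conjugacy classes
(\cite{Fin}; see \cite[11.10]{B2}), so $o(\rho)=o(\psi)$ whenever
$\psi\in\Irr(\MF)$ and $\rho$ occurs in $R_\bM^\bG\psi$.

\begin{definition}\label{small}
A class function is {\bf small} if $o(\rho)$ divides $N$ for every irreducible
character $\rho$ occurring in it, and {\bf large} if this holds for no such
$\rho$.
\end{definition}

Only the zero function is both small and large. The map $R_\bM^\bG$ and its
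adjoint $\sR_\bM^\bG$ preserve both properties. A small function on $\GF$ is
invariant under translation by $z^N$ for every $z\in Z_\bG^F$.

A {\it Kummer system} on a torus $\bS$ is a local system of rank one whose
order is finite and prime to $q$. Kummer systems are multiplicative. A
non-trivial one has zero cohomology, and has a non-trivial inverse image under
some cocharacter. If $\bS$ is rational, the rational Kummer systems are the
isotypic summands of the direct image of $\Qlbar$ under the Lang map. Taking
characteristic functions identifies the group which they form with
$\Irr(\bS^F)$.

A {\it cuspidal triple} $\fc=(\bL,\CE,\phi)$ consists of a rational Levi
subgroup $\bL$, an irreducible cuspidal local system $\CE$ on a rational
unipotent class $C_0$ of $\bL$, and an isomorphism $\phi:F^*\CE\to\CE$. For
$\lambda\in\Irr(Z_\bL^{0F})$, let $A_\lambda$ be the intersection cohomology
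complex of the local system $\lambda\boxtimes\CE$ on $Z_\bL^0C_0$, extended by
zero to $\bL$. We do not shift intersection cohomology complexes. Cuspidality
will be used in the form
\begin{equation}\label{cusp}
H_c^*(\bV l,A_1)=0,
\end{equation}
where $l$ is any element of a proper parabolic subgroup of $\bL$ and $\bV$ is
the unipotent radical of that subgroup. (These groups are the stalks of a
parabolic restriction. For a cuspidal perverse sheaf that restriction lies in
negative perverse degrees \cite[7.1]{CS}; it is also perverse \cite{BY}, and
hence zero.)

Lusztig \cite[8.1--8.3]{CS} attaches to $(\fc,\lambda)$ a $\bG$-equivariant
intersection cohomology complex $K^\bG_{\fc,\lambda}$ on $\bG$, with a
Frobenius structure. If $F$ is ignored, this is the complex induced from
$A_\lambda$ through any parabolic subgroup $\bP$ with Levi complement $\bL$
\cite[4.5]{ICC}. Thus it is the direct image on $\bG$ of the complex on
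\begin{equation}\label{ind}
\{(g,x\bP)\in\bG\times\bG/\bP\mid x\inv gx\in\bP\}
\end{equation}
which is obtained from $A_\lambda$ by projecting $x\inv gx$ to $\bL$. We write
$f^\bG_{\fc,\lambda}$ for its characteristic function.

For a semisimple $s\in\GF$ put $\bC=C_\bG^0(s)$. If $f$ is a class function
on $\GF$, let $d_sf$ be the function on $\bC^F$ which is $f(su)$ at a unipotent
element $u$ and zero elsewhere. The functions $d_sf$ determine $f$. The
{\it generalized Green function} of $\fc$ is $Q^\bG_\fc=d_1f^\bG_{\fc,1}$. The
character formulae of \cite[8.5]{CS} and \cite[12.2]{DM} read as follows:
\begin{align}
d_sf^\bG_{\fc,\lambda}&=|\bC^F|\inv
 \sum_{x\in\GF,\ s\in{}^xZ_\bL^0}\lambda(x\inv sx)\,Q^\bC_{{}^x\fc},
 \label{chK}\\
d_sR_\bL^\bG f^\bL_{\fc,\lambda}&=|\bC^F|\inv
 \sum_{x\in\GF,\ s\in{}^xZ_\bL^0}\lambda(x\inv sx)\,
 R^\bC_{{}^x\bL}Q^{{}^x\bL}_{{}^x\fc},\label{chR}\\
d_s\sR^\bG_\bM f&=\sR^\bC_{\bC\cap\bM}\,d_sf\qquad(s\in\MF).\label{chres}
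\end{align}
In \ref{chR} we have used that $f^\bL_{\fc,\lambda}$ is
$\lambda(z)Q^\bL_\fc(u)$ at $zu$, for $z\in Z_\bL^{0F}$ and $u$ unipotent, and
is zero elsewhere.

\section{Characteristic functions and cosets of Borel subgroups}
No condition on $q$ is needed in this section. We begin with a well-known
vanishing principle.

\begin{lemma}\label{torus}
Let $m:\bS\times X\to X$ be an action of a torus, and let $\CM$ be a complex
on $X$ such that $m^*\CM\simeq\CL\boxtimes\CM$ for a non-trivial Kummer system
$\CL$. Then $H_c^*(X,\CM)=0$.
\end{lemma}
\begin{proof}
The automorphism $(t,x)\mapsto(t,tx)$ of $\bS\times X$ identifies
$H_c^*(\bS)\otimes H_c^*(X,\CM)$ with
$H_c^*(\bS,\CL)\otimes H_c^*(X,\CM)=0$.
\end{proof}

Let $K$ be a shift of a perverse sheaf on $\bG$ which is equivariant for
conjugation, and let $\CL$ be a Kummer system on a maximal torus $\bT$. For a
Borel subgroup $\bB\supset\bT$ and $a\in\bG$, put
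$$H(\bB,a)=H_c^*(\bB,\CL_\bB\otimes r_a^*K),$$
where $r_a(b)=ba$ and $\CL_\bB$ is the inverse image of $\CL$ under
$\bB\to\bT$. Since $\CL_\bB$ is multiplicative and $K$ is equivariant,
$H(\bB,a)$ depends up to isomorphism only on the double coset $\bB a\bB$.

\begin{lemma}\label{lang}
Let $f$ be the characteristic function of $K$ for an isomorphism
$\phi:F^*K\to K$, and let $\rho\in\Irr(\GF)$ occur in $f$. Then there is a pair
$(\bT,\CL)$, with $\CL$ of order $o(\rho)$, such that for every
$\bB\supset\bT$ some $H(\bB,a)$ is non-zero.
\end{lemma}
\begin{proof}
Let $\Lambda(x)=x\inv F(x)$ be the Lang map. The group $\GF$ acts on
$V=H_c^*(\bG,\Lambda^*K)$ through left translations. We first show that $\rho$
occurs in $V$.

Equivariance provides maps of stalks $\alpha_x:K_y\to K_{xyx\inv}$, which are
compatible with $\phi$ because $\bG$ is connected. Restricting to the diagonal
$x=y$, we obtain an automorphism $\vartheta$ of $K$. Let Frobenius act on $V$
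by means of $\phi'=\phi\circ F^*\vartheta\inv$. For $g\in\GF$, the map
$x\mapsto g\inv F(x)$ has $|\GF|$ fixed points. If $x$ is one of them, then
$y=\Lambda(x)$ is rational, $xyx\inv=g$ and $F(x)=xy$. The compatibility
$\phi_g\alpha_{F(x)}=\alpha_x\phi_y$ gives
$\alpha_x\inv\phi_g\alpha_x=\phi_y\alpha_y\inv=\phi'_y$. So Grothendieck's
trace formula yields
$$\sum_i(-1)^i\Trace(gF^*\mid V^i)=|\GF|\,f(g).$$
As $F^*$ commutes with $\GF$, the left side is a linear combination of the
irreducible characters occurring in $V$. Hence $\rho$ is one of them.

Now choose $(\bT,\theta)$ such that $\bar\rho$ occurs in $R_\bT^\bG(\theta)$.
Let $\bB=\bT\bU$ be any Borel subgroup containing $\bT$, and put
$Y=\Lambda\inv(\bU)$. Then $\bar\rho$ occurs in $H_c^*(Y)_\theta$. The product
map $Y\times\bT\to\Lambda\inv(\bB)$ is the inverse image of the Lang covering
of $\bT$ under $\Lambda\inv(\bB)\to\bB\to\bT$, and translations act trivially
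on $H_c^*(\bT)$. Taking isotypic parts for $\bT^F$, we get
$$V':=H_c^*(\Lambda\inv(\bB),\Lambda^*\CL_\bB)\simeq
H_c^*(Y)_\theta\otimes H_c^*(\bT),$$
where $\CL$ is a Kummer system which has the same order as $\theta$ and does
not depend on $\bB$. Therefore $(V\otimes V')^\GF\ne0$.

The map $(x,y)\mapsto(h,b)=(x\inv y,\Lambda(y))$ identifies
$\GF\backslash(\bG\times\Lambda\inv(\bB))$ with $\bG\times\bB$, and
$\Lambda(x)=hbF(h)\inv$. So $(V\otimes V')^\GF$ is the cohomology of
$\bG\times\bB$ with coefficients in the tensor product of $\CL_\bB$ and the
inverse image of $K$ under $(h,b)\mapsto hbF(h)\inv$. Some fibre
$\{h\}\times\bB$ must then have non-zero cohomology. Conjugating by $h\inv$, we
see that this cohomology is $H(\bB,F(h)\inv h)$.
\end{proof}

\begin{proposition}\label{order}
Let $\fc$ be a cuspidal triple. Then $f^\bG_{\fc,1}$ is small, and
$f^\bG_{\fc,\lambda}$ is large if $\lambda^N\ne1$.
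\end{proposition}
\begin{proof}
Take $K=K^\bG_{\fc,\lambda}$, and let $(\bT,\CL)$ be a pair such that either
$$\text{(a)}\quad\lambda^N\ne1\text{ and }\CL^N=1,\qquad\text{or}\qquad
\text{(b)}\quad\lambda=1\text{ and }\CL^N\ne1.$$
By \ref{lang} it is enough to find $\bB\supset\bT$ such that $H(\bB,a)=0$ for
all $a$. The Frobenius map plays no further part.

For any $\bB$ and $a$, we may compute $H(\bB,a)$ on the inverse image of
$\bB a$ in the variety \ref{ind}, and project to $\bG/\bP$. The fibre over a
conjugate $\bP'$ of $\bP$ is $X=\{b\in\bB\mid ba\in\bP'\}$, which is empty or a
coset of $\bB\cap\bP'$. Choose $u\in\bB$ with ${}^u\bT\subset\bP'$. Let $\bL'$
be the Levi complement of $\bP'$ containing ${}^u\bT$, and let
$\pi:\bP'\to\bL'$ be the projection. Transport $A_\lambda$ and $\lambda$ to
$A'$ and $\lambda'$ by an element which conjugates $(\bP,\bL)$ to
$(\bP',\bL')$. Then $H(\bB,a)$ vanishes provided that, for every $\bP'$, so
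does
\begin{equation}\label{fibre}
H_c^*(X,\CL_\bB\otimes(\pi r_a)^*A').
\end{equation}
The torus $Z_{\bL'}^0\subset\bB\cap\bP'$ acts on $X$ by left multiplication.
By \ref{torus}, the group \ref{fibre} is zero unless
\begin{equation}\label{centre}
\CL_\bB|_{Z^0_{\bL'}}\otimes\lambda'\ \text{ is trivial.}
\end{equation}
In case (a) this never happens, so any $\bB$ will do.

In case (b), let $W_\CL$ be the stabilizer of $\CL$ in $W$. Choose a
cocharacter $\nu$ of $\bT$ with $\nu^*\CL^N\neq1$, and put
$\mu=\sum_{w\in W_\CL}w\nu$. Then $W_\CL$ fixes $\mu$, and
$\mu^*\CL=\nu^*\CL^{|W_\CL|}$ is non-trivial. Let $\bP_\mu$ be the parabolic
subgroup defined by $\mu$, and choose $\bB$ with
$\bT\subset\bB\subset\bP_\mu$.

Suppose that $a\notin\bP_\mu$. By the Bruhat decomposition we may assume that
$a$ normalizes $\bT$. It does not fix $\mu$, so it does not fix $\CL$. Let
$\bT$ act on $\bB a$ by conjugation, that is, on $\bB$ by
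$t\cdot b=tb\,(ata\inv)\inv$. The complex $r_a^*K$ is equivariant for this
action, while $\CL_\bB$ transforms by the non-trivial Kummer system
$\CL\otimes(\operatorname{Int}a)^*\CL\inv$. So $H(\bB,a)=0$ by \ref{torus}.

Suppose that $a\in\bP_\mu$, and consider a fibre for which \ref{centre} holds.
Then $\CL_\bB$ is trivial on $Z^0_{\bL'}$, but its inverse image under
${}^u\mu$ is not trivial. So ${}^u\mu$ is not central in $\bL'$. This
cocharacter also defines $\bP_\mu$, and hence $\bP_\mu\cap\bL'$ is a proper
parabolic subgroup of $\bL'$. Its unipotent radical $\bV$ lies in that of
$\bP_\mu$, and therefore in $\bB\cap\bP'$. For $b\in X$, the element
$l=\pi(ba)$ lies in $\pi(\bP_\mu\cap\bP')=\bP_\mu\cap\bL'$. Since $\CL_\bB$ is
constant on $\bV b$, the cohomology of the fibre $\bV b$ of
$X\to\bV\backslash X$ is $H_c^*(\bV l,A')$. This is zero by \ref{cusp}, so
\ref{fibre} vanishes here too.
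\end{proof}

\section{Lusztig restriction and induction of generalized Green functions}
From now on we assume that $q>N^2+1$. This is used only in the next lemma.

\begin{lemma}\label{room}
If $\bM$ is a proper rational Levi subgroup of $\bG$, there exists
$z\in Z_\bM^{0F}$ such that $z^N\notin Z_\bG$.
\end{lemma}
\begin{proof}
The torus $Z_\bM^0/Z_\bG^0$ has dimension $d>0$. It has at least
$(q-1)^d>N^{2d}$ rational points, all of which lift to $Z_\bM^{0F}$, and at
most $N^{2d}$ points of order dividing $N^2$. So some $z$ has
$z^{N^2}\notin Z_\bG^0$. Now $|Z_\bG/Z_\bG^0|$ divides the index of connection
of the root system, which divides $|W|$. Hence $z^N\notin Z_\bG$.
\end{proof}

\begin{proposition}\label{res}
For every cuspidal triple $\fc=(\bL,\CE,\phi)$ and every rational Levi
subgroup $\bM$,
$$\sR_\bM^\bG Q^\bG_\fc=|\MF|\inv
\sum_{y\in\GF,\ {}^y\bL\subset\bM}Q^\bM_{{}^y\fc}.$$
\end{proposition}
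\begin{proof}
We use induction on $\dim\bG$; the case $\bM=\bG$ is trivial. Otherwise take
$s=z^N$ as in \ref{room}, so that $\bM\subset\bC=C^0_\bG(s)\ne\bG$. By
\ref{order} the function $f=f^\bG_{\fc,1}$ is small. So $\sR_\bM^\bG f$ is
small, and is therefore invariant under translation by $s$. By \ref{chres} and
\ref{chK},
$$\sR_\bM^\bG Q^\bG_\fc=d_1\sR_\bM^\bG f=d_s\sR_\bM^\bG f
=|\bC^F|\inv\sum_{x\in\GF,\ s\in{}^xZ_\bL^0}\sR_\bM^\bC Q^\bC_{{}^x\fc}.$$
By induction, the term indexed by $x$ is $|\MF|\inv\sum_y Q^\bM_{{}^y\fc}$,
summed over the $y\in\bC^Fx$ with ${}^y\bL\subset\bM$. Any $y\in\GF$ with
${}^y\bL\subset\bM$ satisfies $s\in Z_\bM^0\subset{}^yZ_\bL^0$, and so arises
from exactly $|\bC^F|$ values of $x$.
\end{proof}

\begin{proposition}\label{induction} (cf.\ \cite[1.14]{GF})
For every cuspidal triple $\fc=(\bL,\CE,\phi)$ we have
$Q^\bG_\fc=R_\bL^\bG Q^\bL_\fc$.
\end{proposition}
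\begin{proof}
Again we use induction on $\dim\bG$, and we may assume that $\bL\ne\bG$. By
\ref{room}, $Z_\bL^{0F}$ has a character $\lambda$ which is trivial on
$Z_\bL^{0F}\cap Z_\bG$ and satisfies $\lambda^N\ne1$. Put
$D_\lambda=f^\bG_{\fc,\lambda}-R_\bL^\bG f^\bL_{\fc,\lambda}$, and define $D_1$
likewise. Subtract \ref{chR} from \ref{chK}. If $s\notin Z_\bG$, the induction
hypothesis gives $d_sD_\lambda=0=d_sD_1$. If $s\in Z_\bG$, all the factors
$\lambda(x\inv sx)$ are $1$, so again $d_sD_\lambda=d_sD_1$. Thus
$D_\lambda=D_1$. But by \ref{order}, applied to $\bG$ and to $\bL$, the function
$D_1$ is small and $D_\lambda$ is large. Hence $D_1=0$, and the equation
$d_1D_1=0$ is the assertion.
\end{proof}

\section{Class functions on cosets of relative Weyl groups}
It remains to put \ref{res} and \ref{induction} into the notation of
\cite{DLM}. Let $\CI$ be a rational block with cuspidal datum $(\bL,\iota_0)$,
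where $\iota_0=(C_0,\CE)$ and $\bL$ is split, that is, a rational Levi
complement of a rational parabolic subgroup. For a pair $\iota\in\CI^F$ with
support $C_\iota$, let $\tphi_\iota$ be the preferred extension to $\WGL.F$ of
the corresponding character of $\WGL$; its values are real. Let $\tX_\iota$ be
the characteristic function of the intersection cohomology complex of $\iota$,
for the Frobenius structure of \cite[24.2]{CS}, multiplied by
$q^{(\codim C_\iota-\dim Z_\bL)/2}$. The linear map $Q^\bG$ is defined by
$Q^\bG(\tphi_\iota)=\tX_\iota$.

We recall how these Frobenius structures are chosen. Take
$\fc=(\bL,\CE,\phi)$, with $\phi$ scaled so that $Q^\bL_\fc=\tX_{\iota_0}$. By
\cite[9.2]{ICC}, the group $N_\bG(\bL)$ stabilizes $\iota_0$, and $\CE$ has a
unique $N_\bG(\bL)$-equivariant structure for which the resulting action of
$\WGL$ on $K^\bG_{\fc,1}$ is trivial over the induced class
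$\Ind_\bL^\bG C_0$.

If $\bL'={}^g\bL$ is rational and $n=g\inv F(g)$ has image $v\in\WGL$, we say
that $\bL'$ has {\it position} $y=vF$. The $\WGL$-classes of positions
parametrize the $\GF$-classes of rational conjugates of $\bL$, and
$N_\bG(\bL')^F/\bL'^F\simeq C_\WGL(y)$. Composing $\phi$ with the action of $n$
and transporting by $g$, one gets a cuspidal triple $\fc(\bL')$. Up to
isomorphism it does not depend on $g$, so $\fc({}^x\bL')={}^x\fc(\bL')$ for
$x\in\GF$. Its complex is $K^\bG_{\fc,1}$ with the Frobenius structure twisted
by $v$. The normalization of the $\tX_\iota$ is the one for which decomposing
this complex under $\WGL$ gives
$Q^\bG_{\fc(\bL')}=\sum_\iota\tphi_\iota(y)\tX_\iota$
\cite[10.4--10.6, 24.2]{CS}. Let $\gamma_y$ be $|C_\WGL(y)|$ times the
characteristic function of the class of $y$. Then
$\gamma_y=\sum_\iota\tphi_\iota(y)\tphi_\iota$, so the definition of $Q^\bG$
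amounts to
\begin{equation}\label{dict}
Q^\bG(\gamma_y)=Q^\bG_{\fc(\bL')}\qquad\text{for $\bL'$ of position $y$.}
\end{equation}

\begin{remark}\label{levi}
Suppose that a rational Levi subgroup $\bM$ contains a rational conjugate
$\bL_w={}^g\bL$, of position $wF$; we choose it split in $\bM$. Put
$\bM_0=g\inv\bM g$. As in \cite{DLM}, one identifies $W_\bM(\bL_w).F$ with the
subcoset $\WML.wF$ of $\WGL.F$, and defines $Q^\bM$ starting from
$\fc(\bL_w)$. This convention rests on two standard facts
(cf.\ \cite[1.2 and \S3]{DLM2}), whose reasons we recall.

First, the conjugates of $\bL$ in $\bM$ form a single $\bM$-class. Indeed, two
of them are Levi complements of parabolic subgroups contained in one parabolic
subgroup $\bM\bU$. These are $\bG$-conjugate by \cite[9.2]{ICC}, hence
$\bM\bU$-conjugate, and one projects to $\bM$.

Secondly, the equivariant structure on $\CE$ chosen for $\bG$ restricts to the
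one chosen for $\bM_0$. The two differ by a linear character $\eta$ of $\WML$,
and the $\WGL$-invariant summand of $K^\bG_{\fc,1}$ is a summand of the complex
induced from the $\eta$-summand of the analogous complex on $\bM_0$. As the
former is non-zero on $\Ind_\bL^\bG C_0$, a comparison of dimensions shows that
this $\eta$-summand is non-zero on $\Ind_\bL^{\bM_0}C_0$. So $\eta=1$.

Thus the $\MF$-classes of rational conjugates $\bL'\subset\bM$ are parametrized
by the $\WML$-classes of positions $y\in\WML.wF$. For $\bM$, the formula
\ref{dict} reads $Q^\bM(\gamma^\bM_y)=Q^\bM_{\fc(\bL')}$, where $\gamma^\bM_y$
is the analogue of $\gamma_y$ on the subcoset.
\end{remark}

\begin{theorem}\label{main} \cite[3.14]{DLM}
Assume that $q>|W|^2+1$, and let $\bM$ be a rational Levi subgroup of $\bG$.
If $\bM$ contains no rational conjugate of $\bL$, then
$\sR_\bM^\bG\circ Q^\bG=0$. Otherwise, with the notation of \ref{levi},
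\begin{enumerate}
\item[(i)] $\sR_\bM^\bG\circ Q^\bG=Q^\bM\circ\Res^{\WGL.F}_{\WML.wF}$;
\item[(ii)] $R_\bM^\bG\circ Q^\bM=Q^\bG\circ\Ind^{\WGL.F}_{\WML.wF}$.
\end{enumerate}
\end{theorem}
\begin{proof}
Take $N=|W|$. The functions $\gamma_z$, for $z\in\WGL.F$, span the domain of
$Q^\bG$. If $\bL'$ has position $z$, then \ref{dict} and \ref{res} give
$$\sR_\bM^\bG Q^\bG(\gamma_z)=|\MF|\inv
\sum_{x\in\GF,\ {}^x\bL'\subset\bM}Q^\bM_{\fc({}^x\bL')}.$$
The sum is empty if $\bM$ contains no rational conjugate of $\bL$. Otherwise,
let $\bL''\subset\bM$ have position $y\in\WML.wF$, and count the $x$ for which
${}^x\bL'$ is $\MF$-conjugate to $\bL''$. There are none unless $y$ and $z$ are
$\WGL$-conjugate, and then there are
$|\MF|\,|N_\bG(\bL'')^F|/|N_\bM(\bL'')^F|$. In both cases the number is
$|\MF|\,\gamma_z(y)/|C_\WML(y)|$. Summing over representatives $y$ of the
$\WML$-classes, we obtain
$$\sR_\bM^\bG Q^\bG(\gamma_z)
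=\sum_y\frac{\gamma_z(y)}{|C_\WML(y)|}\,Q^\bM(\gamma^\bM_y)
=Q^\bM(\Res\gamma_z),$$
which is (i). For (ii), note that $\Ind\gamma_y^\bM=\gamma_y$. By
\ref{induction}, applied in $\bM$ and in $\bG$, and the transitivity of Lusztig
induction \cite[11.5]{DM},
\[
R_\bM^\bG Q^\bM(\gamma_y^\bM)
=R_\bM^\bG R_{\bL''}^\bM Q^{\bL''}_{\fc(\bL'')}
=R_{\bL''}^\bG Q^{\bL''}_{\fc(\bL'')}=Q^\bG(\gamma_y).\qedhere
\]
\end{proof}

The orthogonality of the generalized Green functions of a block, which is an
ingredient of the proof in \cite{DLM}, is now a consequence.

\begin{corollary}
Let $y,z\in\WGL.F$, let $\bL'$ have position $y$, and put
$\chi=Q^{\bL'}_{\fc(\bL')}$. Then
$\langle Q^\bG(\gamma_z),Q^\bG(\gamma_y)\rangle_\GF
=\gamma_z(y)\,\langle\chi,\chi\rangle_{\bL'^F}$.
\end{corollary}
\begin{proof}
Taking $\bM=\bL'$ in \ref{main}, we get $Q^\bG(\gamma_y)=R_{\bL'}^\bG\chi$ and
$\sR_{\bL'}^\bG Q^\bG(\gamma_z)=\gamma_z(y)\chi$. The formula follows by
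adjunction.
\end{proof}

\end{document}
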